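# The window for QCD axion star formation after moduli domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Early matter domination imprints a random phase on pre-inflationary QCD axion dark matter, with variance $\beta\simeq0.3A_s(m_a/\Gamma_\phi)^2$ per logarithmic interval of wavenumber. We sum its effects to all orders in $\beta$, expanding instead in the inverse number of e-folds of radiation domination. The coherence of the axion field decays as $r^{-\beta}$ at large distances, even when the modulus is nonlinear, and the coherence function determines the density power spectrum. The known coincidence between the peak of this spectrum and the quantum Jeans scale corresponds to $\beta\sim1$. At small $\beta$ the first structures depart from the Jeans scale only as $\beta^{1/8}$. At large $\beta$ the fluctuations move above the Jeans wavenumber at least as fast as $\beta^{1/4}$, and the formation of axion stars at matter-radiation equality is suppressed. This regime lies beyond existing simulations and includes an untuned misalignment angle with reheating near $10\,$MeV.

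---

**Introduction—**The QCD axion explains the absence of strong CP violation and can account for dark matter through the misalignment mechanism. If the Peccei-Quinn symmetry is broken from inflation onwards, the axion field starts almost uniform. Dense substructure found in it today could then reveal how the Universe expanded before nucleosynthesis.

One possibility is an era of early matter domination (EMD), driven by a modulus $\phi$ that decays at a rate $\Gamma_\phi$ and reheats the Universe to a temperature $T_{\rm rh}$. Hardy *et al.* [1] observed that EMD generates axion density fluctuations close to the quantum Jeans scale at matter-radiation equality (MRE). In their simulations these collapse to solitons, or axion stars, which together with their halos hold up to half of the dark matter.

Their argument for the coincidence is parametric, and their simulations reach only mildly nonlinear amplitudes. They left the strongly nonlinear regime open. That regime contains their reference point, with decay constant $f_a=10^{14}\,$GeV and $T_{\rm rh}=10\,$MeV, where they find that the misalignment angle is of order one.

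In this paper, we derive the form of the axion power spectrum at arbitrary amplitude, and use it to determine when the coincidence holds and how it fails. The main results are Eqs. (10), (12), (15) and (18).

Axion substructure from EMD was also studied in Refs. [2–5], with Refs. [4,5] following the linear wave evolution. Refs. [6–8] showed that particle dark matter is heated when halos formed during EMD evaporate, and Refs. [9,10] evolved wave dark matter with a prescribed momentum distribution. We connect these regimes by borrowing three tools: the equivalence-principle treatment of long modes [11], the theory of random phase screens [12], and the power-law correlations of a logarithmically fluctuating phase [13].

**The axion phase and EMD—**We use the model of Ref. [1]. The axion is non-relativistic, starts homogeneous and makes up all of the late-time matter. The modulus is cold and decays uniformly into smooth radiation. The initial gravitational potential $\Phi_0$ is Gaussian with dimensionless power $\frac9{25}A_s$, where $A_s=2\cdot10^{-9}$, and all relevant modes enter the horizon during EMD.

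We neglect axion self-interactions and changes in the number of relativistic species. We also take $T_{\rm rh}\ll100\,$MeV, so that the axion mass $m_a$ is constant when it matters [1]. Ref. [5] treats higher $T_{\rm rh}$.

Let $R$ be the scale factor, $d\tau=dt/R^2$, and $|\psi|^2=1+\delta_a$. Then

$$
i\partial_\tau\psi=-\frac{\nabla^2\psi}{2m_a}+m_aR^2\Phi\,\psi,\qquad
\nabla^2\Phi=4\pi GR^2(\bar\rho_\phi\delta_\phi+\bar\rho_a\delta_a).\tag{1}
$$

The combination $R^2H$ takes a constant value $h$ during radiation domination. The comoving quantum Jeans wavenumber at MRE is

$$
k_J=R_{\rm mre}\left(16\pi G\bar\rho_{a,\rm mre}m_a^2\right)^{1/4}=\left(\sqrt6\,m_ah\right)^{1/2}.\tag{2}
$$

At other times it is $y^{1/4}k_J$, where $y=R/R_{\rm mre}$.

In linear theory the modulus potential is $w(t)\Phi_0(\mathbf x)$, where $w$ falls from one to zero at reheating. It gives the axion a phase

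$$
S(\mathbf x)=-m_a\Phi_0(\mathbf x)\int_0^\infty w\,dt\equiv-c\,\frac{m_a}{\Gamma_\phi}\Phi_0(\mathbf x).\tag{3}
$$

In Appendix A we prove that $15/17\le c\le1$, and a series expansion gives $c\simeq0.92$. The phase is Gaussian and scale invariant, with dimensionless power

$$
\beta=\frac{9c^2A_s}{25}\frac{m_a^2}{\Gamma_\phi^2}\simeq10^3\left(\frac{10\,{\rm MeV}}{T_{\rm rh}}\right)^4\left(\frac{10^{14}\,{\rm GeV}}{f_a}\right)^2.\tag{4}
$$

Here $T_{\rm rh}$ is defined as in Ref. [1], with $g_\star=10.75$. The simulations of Ref. [1] cover $0.006\lesssim\beta\lesssim7$.

We choose the origin of $\tau$ so that $\int w\tau\,dt=0$, which places it near reheating. Long after MRE, $\tau$ approaches a finite value $\tau_\infty$. We define

$$
L\equiv h\tau_\infty=\ln(4R_{\rm mre}/R_{\rm rh})+\mathcal O(1),\tag{5}
$$

and take $L=19$ for numerical illustrations.

If $t$ is measured in units of $\Gamma_\phi^{-1}$, $\mathbf x$ in units of $k_J^{-1}$ and $\Phi$ in units of $\Gamma_\phi/m_a$, only $\beta$ and $L$ remain in the full nonlinear problem. This explains the approximate one-parameter scaling seen in Ref. [1].

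After reheating the linear modulus contrast is $\delta_{\phi,k}=S_kk^2\tau/m_a$. The modulus therefore becomes nonlinear before it decays at wavenumbers above roughly $k_{\rm NL}\equiv\beta^{-1/4}k_J$.

**Linear evolution—**For $\beta\ll1$ the evolution from EMD through MRE can be solved exactly at linear order (Appendix A). With $\omega=k^2/2m_a$ and $\nu=\sqrt6\,k^2/k_J^2$, the dimensionless axion power spectrum after reheating is

$$
\Delta_a^2=4\beta\left[{\rm Im}\left(F\,\mathcal G\,e^{i\omega\tau}\right)\right]^2,\tag{6}
$$

where

$$
F=\frac{\int dt\,w\,e^{-i\omega\tau(t)}}{\int dt\,w},\qquad
\mathcal G=\frac{2+3y-\nu^2+3i\nu\sqrt{1+y}}{(1+i\nu)(2+i\nu)}.\tag{7}
$$

The form factor $F$ accounts for the duration of reheating, and $|F|\le1$ because $w>0$. The factor $\mathcal G$ accounts for axion self-gravity, and obeys

$$
|\mathcal G|^2=1+\frac{3y}{1+\nu^2}+\frac{9y^2}{(1+\nu^2)(4+\nu^2)}.\tag{8}
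$$

The spectrum is thus a series of fringes under an envelope that is largest as $k\to0$. During radiation domination the first fringe has height $4\beta$ and drifts to the infrared as $k=(\pi m_a/\tau)^{1/2}$, in line with the logarithmic drift found in Ref. [4]. For $y\ge1$ it has position and height

$$
k_1\simeq\left[\frac{\pi}{\sqrt6\,(L-3)}\right]^{1/2}k_J\simeq0.28\,k_J,\qquad
\Delta_a^2(k_1)\simeq4\beta\left(1+\tfrac32y\right)^2.\tag{9}
$$

**Beyond linear order—**Between reheating and MRE the axion is free, so $\psi=e^{i\tau\nabla^2/2m_a}\chi$ for a fixed random field $\chi$. Its coherence function $C(r)=\langle\chi(\mathbf r)\chi^*(0)\rangle$ is the Fourier transform of the momentum distribution $n(p)$, with $C(0)=1$.

For $\beta\gtrsim1$ the field $\chi$ depends on the details of modulus halos. However, a long mode of the potential accelerates axions and halos equally. It therefore multiplies $\chi$ by its share of $e^{iS}$, whatever happens on short scales.

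We assume the usual separation of scales [14]: with the long modes removed, $\chi$ has short-range correlations. We also take its mean to be non-zero, as it is at small $\beta$. Averaging over the long modes then gives (Appendix B)

$$
C(r)\to(\ell/r)^{\beta}\qquad\text{at large }r.\tag{10}
$$

Nonlinear dynamics changes the length $\ell$, but the exponent receives no corrections. The power law extends to the comoving horizon at reheating, which is about $300\beta^{1/4}/k_J$. For $\beta<3$ the fraction of axions per logarithmic interval of momentum, at small $p$, is

$$
\frac{p^3n(p)}{2\pi^2}\to\mathcal A(\beta)\,(p\ell)^\beta,\qquad
\mathcal A(\alpha)\equiv\frac2\pi\,\Gamma(2-\alpha)\sin\frac{\pi\alpha}2.\tag{11}
$$

For $\beta>3$ the function $C$ is integrable, and this fraction scales as $p^3$.

The same argument determines the density spectrum. A density mode $\mathbf k$ arises from interference between points of $\chi$ separated by $\mathbf s=\mathbf k\tau/m_a$. Late in radiation domination $h\tau\simeq L\gg1$, so at least one of the lengths $s$ and $1/k$ is large. To leading order at large $L$, for any fixed $\beta$, we find

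$$
\Delta_a^2(k)=\frac{k^3}{2\pi^2}\,C(s)^2\int d^3r\,e^{-i\mathbf k\cdot\mathbf r}
\left[\frac{C(r)^2}{C(|\mathbf r+\mathbf s|)\,C(|\mathbf r-\mathbf s|)}-1\right].\tag{12}
$$

The neighbourhoods of $\mathbf r=\pm\mathbf s$, and the size of the corrections, are treated in Appendix B.

Writing $z=ks=k^2\tau/m_a$, the limits of Eq. (12) at long and short wavelengths are

$$
\Delta_a^2\simeq\beta z^2C(s)^2\qquad(L\to\infty\text{ at fixed }s),\tag{13}
$$

$$
\Delta_a^2\simeq\frac{k^3}{2\pi^2}\int d^3r\,e^{-i\mathbf k\cdot\mathbf r}\,C(r)^2\qquad(L\to\infty\text{ at fixed }k).\tag{14}
$$

Eq. (13) is the adiabatic spectrum damped by free-streaming. Eq. (14) describes random wave interference, and its total variance is $C(0)^2=1$. The fluctuations therefore saturate at order one however large $\beta$ is.

For $\beta>3/2$ the spectrum is the sum of Eqs. (13) and (14), and the second term is white noise at small $k$. This is the form known for warm wave dark matter [9,10].

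For $\beta<3/2$ there is no white-noise range. At $z\gg1$ and $k\ell\ll1$, the leading smooth and oscillating terms are instead

$$
\Delta_a^2\simeq(k\ell)^{2\beta}\left[\mathcal A(2\beta)+2^{1+\beta}\mathcal A(-\beta)\,z^{-3\beta}\cos z\right].\tag{15}
$$

As $\beta\to0$ this becomes $4\beta\sin^2(z/2)$, in agreement with Eq. (6). As $\beta$ increases, the fringes are damped and the spectrum tilts as $k^{2\beta}$. The maximum then moves from $k_1$ to $k\sim1/\ell$, which is of order $k_J$ for $\beta\lesssim1$. This recovers the order-one peak at the Jeans scale found in Ref. [1].

**Axion stars—**A fluctuation collapses directly to a soliton if self-gravity takes over while its size is close to the quantum Jeans length. We consider the two sides of $\beta\sim1$ in turn.

By Eq. (9), the first fringe reaches unit power by MRE if $\beta\gtrsim0.04$. For much smaller $\beta$ it does so at $y=y_c$, where

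$$
y_c\simeq\frac1{3\sqrt\beta},\qquad\frac{k_1}{y_c^{1/4}k_J}\simeq0.37\,\beta^{1/8}.\tag{16}
$$

The departure from the Jeans scale is very slow on this side. Reducing $\beta$ by four orders of magnitude changes the ratio by only a factor of three.

For $\beta\gg1$, consider the modes below $q=\sqrt\varepsilon\,k_{\rm NL}$, with $\varepsilon$ a small fixed number. These are linear at reheating. They add to each axion an independent Gaussian momentum, with variance $\sigma^2=\beta q^2/6$ per component. To leading order in $\varepsilon$, Appendix C shows that

$$
|C(r)|\le e^{-\sigma^2r^2/2}\quad(qr\ll1),\qquad\sigma^2=\tfrac16\,\varepsilon\sqrt\beta\,k_J^2.\tag{17}
$$

No model of the modulus halos enters this bound. Eq. (14) is then at most $(k/\sigma)^3/(2\sqrt\pi)$. More than 90% of the variance lies at $k>\sigma\propto\beta^{1/4}k_J$, and the power at the Jeans scale is $\mathcal O(\beta^{-3/4})$.

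The axions also move too quickly for gravity to act on these fluctuations. Let $\delta_g$ be the density contrast induced by their self-gravity, computed in linear response about the distribution $n(p)$. Taking $L$ large first, we obtain (Appendix C)

$$
\langle\delta_g^2\rangle\le\left(1+\tfrac32y\right)^2\left[\frac{y^{3/2}}{12\sqrt\pi}\frac{k_J^6}{\sigma^6}+\frac{\beta}{12L^2}\frac{k_J^4}{\sigma^4}\right].\tag{18}
$$

At MRE the right-hand side is $\mathcal O(\beta^{-3/2})+\mathcal O(L^{-2})$, so linear response is self-consistent. Typical regions do not collapse at MRE, even though the density fluctuations are of order one. Efficient star formation at MRE is therefore confined to a window around $\beta\sim1$.

One further assumption turns these bounds into scaling laws. Suppose that at large $\beta$ the final velocity distribution has a classical limit, independent of $m_a$ and of the smallest modulus halos. This is plausible because small halos release their contents slowly [7].

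The classical equations are invariant under $\mathbf x\to\lambda\mathbf x$, $\Phi\to\lambda^2\Phi$, so velocities scale as $A_s^{1/4}$. Comoving momenta then scale as $m_aR_{\rm rh}A_s^{1/4}\propto\beta^{1/4}k_J$, and

$$
k_{\rm peak}=\kappa\,\beta^{1/4}k_J\tag{19}
$$

for a constant $\kappa$. The two terms in Eq. (18) correspond to modes at $k\sim k_{\rm NL}$ and $k\sim k_{\rm NL}/L$ at MRE. Growing in proportion to $y$, these collapse at $y\sim\beta^{3/4}$ and $y\sim L$ respectively. Either way, the first objects are halos containing at least of order $\beta^{3/4}$ quantum Jeans masses. The second case is independent of $m_a$ and corresponds to the particle regime of Refs. [7,8].

**Comparison with simulations—**We have not performed simulations, but can compare with the peak positions quoted in Ref. [1].

The two most nonlinear runs there have $\beta\simeq0.6$ and $7$, with peaks at $1.5k_J$ and $3k_J$. Eq. (19) predicts a ratio of $1.8$, against the reported $2$, and the two runs give $\kappa\simeq1.7$ and $1.85$. Neither run is asymptotic, so this agreement is only suggestive.

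For an illustrative estimate, we take $\kappa=1.8$ and a Gaussian $n(p)$, whose width is then $\sigma=k_{\rm peak}/\sqrt6$. At $\beta=7$ the right-hand side of Eq. (18) reaches one at $y\simeq2$, consistent with the slightly delayed star formation seen in Ref. [1]. At the reference point $\beta=10^3$ the peak is near $10k_J$. The right-hand side is then $5\cdot10^{-3}$ at MRE and reaches one only at $y\simeq17$.

The weakest run has $\beta\simeq0.006$ and a reported peak at $0.5k_J$. Eq. (6) gives this position when $h\tau\simeq5$, and predicts a further drift to $0.28k_J$ by MRE. This differs from the nearly constant spectrum described in Ref. [1], and could be checked with finely binned late-time spectra. The exponent in Eq. (10) provides a second test with no free parameter.

**Discussion—**Because the window closes on both sides, axion stars say more about the early Universe than that EMD occurred. Eq. (4) can be written as

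$$
T_{\rm rh}\simeq18\,{\rm MeV}\;\beta^{-1/4}\left(\frac{10^{15}\,{\rm GeV}}{f_a}\right)^{1/2}.\tag{20}
$$

Within this model, an abundant population of stars formed at MRE, together with the axion mass, would fix $T_{\rm rh}$ to within a factor of a few. The absence of such a population would be compatible with reheating temperatures on either side of this value.

Several quantities remain undetermined. For $\beta\gtrsim1$ we have not computed $\ell$, the short-distance shape of $C$, or $\kappa$. The upper edge of the window is therefore known only parametrically, and the star fraction inside it must still be taken from simulations.

The corrections to our expansion have $\beta$-dependent coefficients. They include the remnants of individual modulus halos [7], and may be numerically significant at $L\simeq19$. Finally, Eq. (18) does not exclude rare early objects, or solitons that condense later inside halos [10,15].

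## Appendix A: Linear solution

*Reheating.* We set $\Gamma_\phi=1$ and neglect the axion density. The modulus growing mode obeys $\ddot D+2H\dot D=4\pi G\bar\rho_\phi D$, with $D/R\to1$ at early times. Poisson's equation gives $w=e^{-t}D/R$.

Define $\zeta=H\bar\rho_{\rm rad}/\bar\rho_{\rm tot}$ and $\eta=H-\dot D/D$. The background and growth equations become

$$
\dot H=-\tfrac12H(3H+\zeta),\qquad
\dot\zeta=H\left(1-\tfrac52\zeta\right)-\zeta+\tfrac12\zeta^2,\qquad
\dot\eta=H(\zeta-4\eta)+\eta^2.\tag{A1}
$$

At early times $H\to2/(3t)$, $\zeta\to2/5$ and $\eta\to1/10$.

At $\zeta=2/5$ we have $\dot\zeta<0$, so $\zeta\le2/5$ throughout. At $\eta=0$ we have $\dot\eta>0$, so $\eta\ge0$. Since $D$ increases, $\eta\le H$, and hence $\dot\eta\le H(\zeta-3\eta)$. It follows that $\eta\le2/15$, and

$$
e^{-17t/15}\le w\le e^{-t}.\tag{A2}
$$

Integrating gives $15/17\le c\le1$. The power-series solution of Eq. (A1) gives

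$$
\frac DR=1-\frac t{10}+\frac{4t^2}{275}-\frac{2t^3}{1155}+\dots\tag{A3}
$$

Integrating term by term against $e^{-t}$ yields the estimate $c\simeq1-0.100+0.029-0.010\simeq0.92$.

Times before the axion mass saturates make up a fraction of $\int w\,dt$ that is at most of order $(T_{\rm rh}/100\,{\rm MeV})^4$. We can therefore extend the integrals to $t=0$.

*Axion response.* Linearising Eq. (1) gives

$$
\partial_\tau^2\delta_{a,k}+\omega^2\delta_{a,k}=-k^2R^2\Phi_k.\tag{A4}
$$

Its retarded solution after the modulus has decayed is

$$
\delta_{a,k}=-2m_a\int dt'\,\Phi_k(t')\sin\omega(\tau-\tau')=2S_k\,{\rm Im}\left(Fe^{i\omega\tau}\right).\tag{A5}
$$

Our choice of origin for $\tau$ makes $F=1+\mathcal O(\nu^2)$.

At the same order $\chi_k=iS_kF^*$ for $k\ne0$, so

$$
-\ln C(r)=\beta\int\frac{dk}k\,|F|^2\left(1-\frac{\sin kr}{kr}\right).\tag{A6}
$$

At large $r$ this tends to $\beta\ln(r/\ell)$, which fixes $\ell\sim k_J^{-1}$ at small $\beta$.

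*Through MRE.* With radiation and axions present, the Friedmann equation is $\partial_\tau\ln y=h\sqrt{1+y}$. Its solution is $y=1/\sinh^2u$, where $u=(L-h\tau)/2$. Since $4\pi GR^4\bar\rho_a=\frac32h^2y$, Eq. (A4) becomes

$$
\partial_u^2\delta_{a,k}+\nu^2\delta_{a,k}=\frac6{\sinh^2u}\,\delta_{a,k}.\tag{A7}
$$

In the variable $X=\coth u=\sqrt{1+y}$ this is an associated Legendre equation, which was solved for a warm dark matter fluid in Ref. [16]. Using $\partial_uX=1-X^2$, substitution verifies the solution

$$
e^{-i\nu u}\left(3X^2+3i\nu X-1-\nu^2\right).\tag{A8}
$$

As $y\to0$ the bracket tends to $(1+i\nu)(2+i\nu)$. The solution that starts as $e^{i\omega\tau}$ is therefore $\mathcal Ge^{i\omega\tau}$. Matching to Eq. (A5) gives Eq. (6), up to terms suppressed by $R_{\rm rh}/R_{\rm mre}$.

At small $\nu$ the phase of $F\mathcal Ge^{i\omega\tau}$ is

$$
\frac\nu2\left[L-3-2\,{\rm arcsinh}\,y^{-1/2}+\frac{6\sqrt{1+y}}{2+3y}\right].\tag{A9}
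$$

For $y\ge1$ the last two terms sum to less than $0.07$ in magnitude. Setting the phase equal to $\pi/2$ gives Eq. (9).

## Appendix B: Long-wavelength modes

*Factorisation.* We split $\Phi_0$ into independent Gaussian fields, with smooth spectra supported below and above a wavenumber of order $q\ll k_J/\sqrt{1+\beta}$. The long part evolves linearly. Mass and momentum conservation suppress the back-reaction of short-scale structure on it by $(q/k_{\rm NL})^2$ [14].

Let $\psi_>$ be the full nonlinear solution without the long modes. Near a given point the long modes add $U_0(\tau)+\mathbf U_1(\tau)\cdot\mathbf x$ to $R^2\Phi$. Define $\boldsymbol\xi$ by $\boldsymbol\xi''=-\mathbf U_1$, starting from rest, where primes denote $\tau$ derivatives. The modulus configuration is translated rigidly by $\boldsymbol\xi$. Substitution in Eq. (1) shows that the exact axion solution is

$$
\psi=\exp\left\{im_a\left[\boldsymbol\xi'\cdot\mathbf x-\int^\tau\left(U_0+\tfrac12\xi'^2\right)d\tau\right]\right\}\psi_>(\mathbf x-\boldsymbol\xi,\tau).\tag{B1}
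$$

Let $S_<$ be the long part of Eq. (3). After reheating $m_a\boldsymbol\xi'=\nabla S_<$, and our choice of origin gives $m_a\boldsymbol\xi=\tau\nabla S_<$. Also $\int^\tau\xi'^2d\tau=\xi'^2(\tau-\tau_0)$, for a constant $\tau_0=\mathcal O(1/h)$. Propagating Eq. (B1) freely back to $\tau=0$ gives

$$
\chi(\mathbf x)=e^{iS_<(\mathbf x)}\,e^{i\tau_0(\nabla S_<)^2/2m_a}\,\chi_>(\mathbf x).\tag{B2}
$$

The second factor contains two derivatives of $S_<$, and the omitted tidal terms contain at least two. Since $S_<$ has logarithmic correlations, each derivative costs a power of the separation in a long-distance correlator. These terms therefore change local averages, which we absorb into $\chi_>$, and otherwise give corrections of relative order $r^{-2}$.

*Correlators.* For signs $e_j=\pm1$ that sum to zero, the Gaussian average is

$$
\left\langle e^{i\sum_je_jS_<(\mathbf x_j)}\right\rangle=\exp\sum_{i<j}e_ie_j\,\Sigma(|\mathbf x_i-\mathbf x_j|),\qquad
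\Sigma(r)=\beta\int_0^q\frac{dk}k\left(1-\frac{\sin kr}{kr}\right),\tag{B3}
$$

where the upper limit stands for the smooth cutoff. Hence $C=e^{-\Sigma}C_>$, with $C_>$ the coherence function of $\chi_>$.

For $qr\gg1$ we have $\Sigma=\beta\ln(qr)+{\rm const}$. Our assumption about the short modes gives $C_>\to|\langle\chi_>\rangle|^2\neq0$. This establishes Eq. (10). Eq. (11) follows from

$$
\frac{k^3}{2\pi^2}\int d^3r\,e^{-i\mathbf k\cdot\mathbf r}\,r^{-\alpha}=\mathcal A(\alpha)\,k^\alpha.\tag{B4}
$$

Free evolution multiplies $\chi^*_{\mathbf p-\mathbf k/2}\chi_{\mathbf p+\mathbf k/2}$ by $e^{-i\mathbf p\cdot\mathbf s}$. Summing over $\mathbf p$ gives, for $k\neq0$,

$$
\delta_{a,\mathbf k}=\int d^3x\,e^{-i\mathbf k\cdot\mathbf x}B(\mathbf x),\qquad
B(\mathbf x)=\chi^*(\mathbf x+\mathbf s/2)\,\chi(\mathbf x-\mathbf s/2).\tag{B5}
$$

The power spectrum is thus exactly the Fourier transform of $\langle B(\mathbf r)B^*(0)\rangle-C(s)^2$. By Eq. (B3), the long modes multiply the four-point function by

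$$
\exp\left[-2\Sigma(r)-2\Sigma(s)+\Sigma(|\mathbf r+\mathbf s|)+\Sigma(|\mathbf r-\mathbf s|)\right].\tag{B6}
$$

Suppose that both $|\mathbf r\pm\mathbf s|\gg1/q$. The four points then separate into distant groups. The short-mode average is $C_>(r)^2$ if only $s$ is large, $C_>(s)^2$ if only $r$ is large, and $|\langle\chi_>\rangle|^4$ if both are large. Multiplying by Eq. (B6), all three cases give

$$
\langle B(\mathbf r)B^*(0)\rangle\simeq\frac{C(r)^2\,C(s)^2}{C(|\mathbf r+\mathbf s|)\,C(|\mathbf r-\mathbf s|)}.\tag{B7}
$$

This yields Eq. (12).

*Corrections.* Eq. (B7) need not hold within a distance of order $1/q$ of $\mathbf r=\pm\mathbf s$. Any zero of its denominator lies in these regions and can be smoothed out, because they contribute only at subleading order.

To see this, first take $qs\gg1$. Eq. (B6) is then of order $(qs)^{-3\beta}$ in these regions. The error in $\Delta_a^2$ is $\mathcal O[(k/q)^3(qs)^{-3\beta}]$, which is small compared with Eq. (14). If instead $qs\lesssim1$, then $k=\mathcal O(1/L)$ and the error is $\mathcal O(L^{-3})$, while Eq. (13) is of order $L^{-2}$.

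The first suppression is weak when $\beta\ln L\ll1$. In that case, inserting Eq. (A6) in Eq. (12) reproduces the radiation-era limit of Eq. (6), apart from the fringe shift $\arg F$.

*Limits.* For $r\gg s$ and $qr\gg1$, the bracket in Eq. (12) is $\beta(\mathbf s\cdot\nabla)^2\ln r$. The Fourier transform of $\ln r$ is $-2\pi^2/k^3$, which gives Eq. (13).

Derivative corrections do not alter this term. A uniform $\nabla S_<$ multiplies $B$ by exactly $e^{-i\mathbf s\cdot\nabla S_<}$, since the second factor in Eq. (B2) cancels. Tidal terms first enter the correlator at order $r^{-3}$.

For $s\to\infty$ at fixed $r$, Eq. (B7) tends to $C(r)^2$, which gives Eq. (14).

When all separations are large, Eq. (B7) equals

$$
\ell^{2\beta}\left(\frac{|\mathbf r+\mathbf s|\,|\mathbf r-\mathbf s|}{r^2s^2}\right)^{\beta}.\tag{B8}
$$

By scaling, its contribution to $\Delta_a^2$ is $(k\ell)^{2\beta}$ times a function of $z$. At $z\gg1$ this function is controlled by the singular points of Eq. (B8). The expression behaves as $(\ell/r)^{2\beta}$ near $\mathbf r=0$, and as $2^\beta\ell^{2\beta}s^{-3\beta}|\mathbf r\mp\mathbf s|^\beta$ near $\mathbf r=\pm\mathbf s$. Applying Eq. (B4) at the three points gives Eq. (15).

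For $\beta>3/2$ the integral of $C^2$ converges, and short distances contribute a term proportional to $k^3$. At small $k$ this exceeds the $(k\ell)^{2\beta}$ contribution unless $z\ll1$, where the latter reduces to Eq. (13). The leading spectrum is then the sum of Eqs. (13) and (14).

## Appendix C: The strongly nonlinear regime

*Coherence bound.* Eq. (B1) can be applied in any region much smaller than $1/q$, provided the long modes are linear at reheating. For the local momentum distribution it therefore suffices that $\varepsilon=(q/k_{\rm NL})^2\ll1$.

In each such region, the long modes multiply the coherence function by $e^{i\mathbf r\cdot\nabla S_<}$. The vector $\nabla S_<$ is Gaussian, with variance $\frac13\beta\int_0^qk\,dk=\sigma^2$ per component. It is independent of the short modes and, by parity, of the tidal field at the same point. Averaging over it and using $|C_>|\le1$ gives Eq. (17).

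The Gaussian has fallen to about $e^{-\beta/12}$ by $r\sim1/q$, and $e^{-\Sigma}$ continues to fall as $r^{-\beta}$. At large $\beta$ we can therefore extend integrals of Eq. (17) to infinity. Eqs. (13) and (14) then bound the free spectrum by

$$
\Delta_0^2(k)=\frac{k^3}{2\sqrt\pi\,\sigma^3}+\frac{\beta k_J^4}{6L^2}\,s^4e^{-\sigma^2s^2}.\tag{C1}
$$

We have used $z=m_as^2/\tau$ and set $h\tau=L$. This holds to leading order during the last few e-folds before MRE and afterwards. Self-gravity at earlier times is suppressed by $y$.

*Response to self-gravity.* Define $W_{\mathbf k}(\mathbf p)=\psi^*_{\mathbf p-\mathbf k/2}\psi_{\mathbf p+\mathbf k/2}$ and $g=\frac32h^2y$. In linear response, the bilinear multiplying the potential is replaced by its mean. Eq. (1) then gives

$$
\left(\partial_\tau+\frac{i\mathbf p\cdot\mathbf k}{m_a}\right)W_{\mathbf k}
=\frac{im_ag}{k^2}\,\delta_{a,\mathbf k}\left[n(\mathbf p-\mathbf k/2)-n(\mathbf p+\mathbf k/2)\right].\tag{C2}
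$$

Integrating over time and momentum gives $\delta_a=\delta_{\rm free}+\delta_g$, where

$$
\delta_{g,\mathbf k}(\tau)=\int^\tau d\tau'\,g(\tau')\,\frac{\sin\omega(\tau-\tau')}\omega\,
C\!\left(\frac{k(\tau-\tau')}{m_a}\right)\delta_{a,\mathbf k}(\tau').\tag{C3}
$$

This kernel was derived in Ref. [10], which tested the resulting spectra against Schrödinger–Poisson simulations. The omitted terms displace the interference pattern and slowly relax $n(p)$. At MRE the relaxation rate is of order $H(k_J/\sigma)^6$, up to a logarithm [15], and is small at large $\beta$.

The kernel is bounded in magnitude by $g(\tau')(\tau-\tau')$. By the triangle inequality, $\Delta_a$ is at most the solution of

$$
d(\tau)=\Delta_0+\int^\tau d\tau'\,g(\tau')\,(\tau-\tau')\,d(\tau').\tag{C4}
$$

This is the integral form of Eq. (A7) at $\nu=0$, so $d=(1+\frac32y)\Delta_0$.

Since $g$ increases with time, Eq. (17) also bounds the time integral of the magnitude of the kernel by

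$$
g\int_0^\infty dv\,v\,e^{-\sigma^2k^2v^2/2m_a^2}=\frac{k_\sigma^2}{k^2},\qquad
k_\sigma=\frac{\sqrt y\,k_J^2}{2\sigma}.\tag{C5}
$$

Combining the two bounds, the power spectrum of $\delta_g$ satisfies

$$
\Delta_g^2\le\left(1+\tfrac32y\right)^2\min\left(1,\frac{k_\sigma^4}{k^4}\right)\Delta_0^2.\tag{C6}
$$

We now integrate over $\ln k$. The first term of Eq. (C1) contributes $(\frac13+1)(k_\sigma/\sigma)^3/(2\sqrt\pi)$. The second contributes at most $\beta k_J^4/(12L^2\sigma^4)$. Their sum, multiplied by $(1+\frac32y)^2$, is Eq. (18).
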